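# Spin braid relations and wall-crossing for quiver Hecke superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Rickard complexes of a Kac–Moody 2-supercategory satisfy the spin braid relations, in every type and in every characteristic other than two. This lifts Clark and Hill's action on integrable modules of a quantum covering group to an action by derived equivalences. We then show that the resulting t-structures on the derived category of a cyclotomic quiver Hecke superalgebra form a real variation of stability conditions, whose central charge is an explicit rational function of the character. Both results apply to spin blocks of symmetric groups.

## 1. Introduction

Every integrable module over a quantum group carries Lusztig's operators $T_i$, which satisfy the braid relations [Lu]. Chuang and Rouquier [CR] lifted $T_i$ to an invertible complex of functors $\Theta_i$, the Rickard complex, and used it to prove Broué's conjecture for symmetric groups. Rouquier [R] conjectured that the $\Theta_i$ again satisfy the braid relations, and Cautis and Kamnitzer [CK] proved this in simply laced type. Murata [Mu] proved braid relations for the related reflection functors of quiver Hecke algebras.

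Quantum covering groups have a second parameter $\pi$, with $\pi^2=1$. Clark and Hill [CH] constructed operators $T_i$ on their integrable modules and found that they satisfy the relations of a *spin* braid group. The categorical counterparts of covering groups are the quiver Hecke superalgebras [KKT, HW, KKO1, KKO2] and the 2-supercategories of Brundan and Ellis [BE]. For an odd vertex $i$, the complex $\Theta_i$ was shown to be invertible by Brundan and Kleshchev [BK] and by Ebert, Lauda and Vera [ELV]. This completed the proof of Broué's conjecture for the double covers of symmetric groups. These are results in rank one, and we know of none relating $\Theta_i$ to the complex of a neighbouring vertex. The simply laced argument does not reach this case, because an odd vertex never lies on a simple edge.

Our first result, Theorem 4.3.1, supplies the relations. Whenever $s_is_j$ has finite order $m$, there is a homotopy equivalence
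$$\underbrace{\Theta_i\Theta_j\cdots}_{m}\,1_\lambda\;\simeq\;\Pi^{\,p(i)p(j)\lambda_i\lambda_j}\,\underbrace{\Theta_j\Theta_i\cdots}_{m}\,1_\lambda ,$$
where $\Pi$ is the parity shift. The proof does not use the nondegeneracy conjecture of [BE]. It also covers data without odd vertices, but our subject here is the odd case.

Lusztig detects elements of the modified quantum group by their action on the product of a lowest and a highest weight vector. We detect complexes in the same way, using a projective module $G$ that lifts this vector. We then show that, for every reduced word of the longest element, the product of Rickard complexes sends one fixed module to $G$. The category containing $G$ is a super version of a two-factor tensor product category of Webster [W]. We obtain it by adding a vertex to the Dynkin diagram, as in [Li]. Lemma 3.1.1 is modelled on the Leibniz rule of [KKKO]. Libedinsky and Williamson [LW] describe Rouquier complexes by standard objects in a similar spirit.

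Our second result, Theorem 5.2.1, describes the action geometrically. The braid relations attach a t-structure to each Weyl chamber. One rational function $Z$ of the character is positive on the heart of every chamber, and its pole orders along a wall determine how the heart changes across that wall. These are the axioms for a real variation of stability conditions of Anno, Bezrukavnikov and Mirković [ABM], with poles in place of zeros. The function $Z$ comes from Baumann, Kamnitzer and Knutson [BKK], and Casbi [Ca] studied it on modules over quiver Hecke algebras. For related perversity results see [Lo, HLLY]. To our knowledge this theorem is new even without odd vertices.

Group actions in this paper are actions up to isomorphism of functors. We do not address higher coherence.

Section 2 fixes notation and states the results we quote. Section 3 computes a Rickard complex on a convolution product. Section 4 proves the spin braid relations. Section 5 treats wall-crossing and spin blocks.

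## 2. Preliminaries

### 2.1. Root data

Let $I$ be a finite set with a parity function $p:I\to\{0,1\}$. Let $(a_{ij})$ be a generalized Cartan matrix with positive symmetrizers $d_i$. We assume that $a_{ij}$ is even when $i$ is odd, and that $d_i\equiv p(i)\pmod 2$. Write $\mathfrak g$ for the ordinary Kac–Moody algebra and $W$ for its Weyl group. Let $m_{ij}$ be the order of $s_is_j$, and put $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, $q_i=q^{d_i}$ and $\pi_i=\pi^{d_i}$.

We use the $(q,\pi)$-integers and the covering group of [CH]. If $E_i\eta=0$ and $\eta$ has $i$-weight $h+k$, then [CH, Lemma 3.1.3] gives
$$T_i(F_i^{(k)}\eta)=(-1)^k\pi_i^{(h+1)k+\binom{k+1}{2}}q_i^{(h+1)k}F_i^{(h)}\eta. \tag{2.1}$$
If $m_{ij}<\infty$, then on the $\lambda$-weight space of an integrable module, [CH, Theorem 5.2.4] gives
$$T_iT_j\cdots=\pi^{p(i)p(j)\lambda_i\lambda_j}\,T_jT_i\cdots\qquad(m_{ij}\text{ factors}). \tag{2.2}$$

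**Lemma 2.1.1.** *On the $\lambda$-weight space, $T_i=\sum_s(-q_i)^sF_i^{(\lambda_i+s)}E_i^{(s)}$.*

*Proof.* Drop the index $i$. We have $E^{(s)}F^{(k)}\eta=\pi^{sk-\binom{s+1}2}\left[{h+s\atop s}\right]F^{(k-s)}\eta$. By the binomial identities of [CH, §2.3], the sum multiplies $F^{(h)}\eta$ by
$$\sum_s q^s\pi^{s(h+k)}\left[{-h-1\atop s}\right]\left[{h\atop k-s}\right]=(\pi q)^{(h+1)k}\left[{-1\atop k}\right]$$
when it is applied to $F^{(k)}\eta$. Since $\left[{-1\atop k}\right]=(-1)^k\pi^{\binom{k+1}2}$, this agrees with (2.1). ∎

### 2.2. Quiver Hecke superalgebras

Let $\Bbbk$ be algebraically closed of characteristic different from $2$. Fix homogeneous polynomials $Q_{ij}$ as in [KKO1]. The superalgebra $R(\beta)$ is generated by idempotents $e(\mathbf i)$ for the words $\mathbf i$ of weight $\beta$, dots $x_l$ and crossings $\tau_l$.

Modules are graded supermodules, and $\operatorname{Hom}$ includes all degrees and parities. A *shift* is a shift of degree and parity, and $\approx$ means isomorphic up to a shift. We write $\pm$ for signs that play no role.

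The convolution $M\circ N$ is the module induced from $M\boxtimes N$, and it is exact in each factor. By the Mackey theorem [HW], the restriction of a convolution product to $R(\gamma)\otimes R(\gamma')$ is filtered. Its layers are indexed by the ways of cutting each factor into an initial and a final segment, with the initial segments of total weight $\gamma$. A layer is generated using the shortest diagram that moves the initial segments to the left.

In $H_m=R(m\alpha_i)$ we have $\tau_l^2=0$ and the braid relations. Distant generators commute up to sign, and
$$\tau_lx_{l+1}-(-1)^{p(i)}x_l\tau_l=1=x_{l+1}\tau_l-(-1)^{p(i)}\tau_lx_l. \tag{2.3}$$
Let $\tau_{[m]}$ be the crossing of the longest permutation, and put $\mathrm{Pol}_m=H_m\tau_{[m]}$. Then $H_m$ is a sum of $m!$ shifts of $\mathrm{Pol}_m$. The restriction of $\mathrm{Pol}_m$ to $H_k\otimes H_{m-k}$ is a shift of $\mathrm{Pol}_k\boxtimes \mathrm{Pol}_{m-k}$, with corresponding generators.

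For dominant $\Lambda$, let $R^\Lambda(\beta)$ be the quotient by the elements $x_1^{\Lambda_{i_1}}e(\mathbf i)$. Let $\mathcal A^\Lambda_{\Lambda-\beta}$ be its category of finite-dimensional modules, and let $\mathcal A^\Lambda$ be the sum of these categories. The functor $F_i$ is induction. The functor $E_i$ is the restriction $M\mapsto e(*,i)M$, shifted by $q_i^{-1-\lambda_i}$ on $\mathcal A^\Lambda_\lambda$.

We write $[\mathcal C]$ for the rational Grothendieck group of $\mathcal C$ with all shifts ignored. We use the following results of [KKO1, KKO2].

- The functors $E_i,F_i$ are exact and lift the commutation relations of the covering group.
- The classes of projective modules span a free $\mathbb Z[q^{\pm1},\pi]/(\pi^2-1)$-form of its simple module of highest weight $\Lambda$.
- $[\mathcal A^\Lambda]$ is the simple $\mathfrak g$-module $V(\Lambda)$, and a class is determined by its character.
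- Simple modules have endomorphism algebra $\Bbbk$.

For $\nu\in W\Lambda$ it follows that $\mathcal A^\Lambda_\nu$ has a single simple module $L(\nu)$ up to shift, and that $L(\nu)$ is projective. If $\nu_i\ge0$, then $E_iL(\nu)=0$ and $F_i^{(\nu_i)}L(\nu)\approx L(s_i\nu)$. If $\nu_i\le 0$, the same holds with $E$ and $F$ exchanged and $-\nu_i$ in place of $\nu_i$.

### 2.3. The 2-supercategory

Let $\mathfrak U$ be the graded super Karoubi envelope of the 2-supercategory of [BE], with the letters $E$ and $F$ interchanged. Thus dots and crossings act on products of the $F_i$, and on products of the $E_i$ through their mates. The counit $\epsilon:F_iE_i\to 1$ is even. Write $E_{\mathbf a},F_{\mathbf a}$ for the monomials attached to a word $\mathbf a$. We need four facts.

**(U1)** $E_i$ and $F_i$ are biadjoint up to shift. Every 1-morphism is a summand of a sum of shifted monomials $F_{\mathbf a}E_{\mathbf b}$, and also of a sum of shifted monomials $E_{\mathbf a}F_{\mathbf b}$.

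**(U2)** Spaces of 2-morphisms are finite-dimensional in each degree. The algebra $\operatorname{End}(1_\lambda)$ is spanned by $1$ and elements of positive degree. Over it, $\operatorname{Hom}(E_{\mathbf a}1_\lambda,E_{\mathbf b}1_\lambda)$ is spanned by products of dots and crossings.

**(U3)** The integral modified covering group surjects onto $K_0(\mathfrak U)$.

**(U4)** $\mathfrak U$ acts on $\mathcal A^\Lambda$ by the functors of §2.2, and $\epsilon$ acts by multiplication.

The first three are in [BE], where (U2) is part of the spanning theorem. The fourth is the content of [KKO1, §9]; see also [BK, §16].

For a finite set $\Omega$ of weights, let $\mathfrak U_\Omega$ be the quotient of $\mathfrak U$ by all $1_\nu$ with $\nu\notin\Omega$. By (U2), the morphism categories of $\mathfrak U$ and of $\mathfrak U_\Omega$ are Krull–Schmidt.

### 2.4. Rickard complexes

Let $F_i^{(m)}$ and $E_i^{(m)}$ be the images of $\tau_{[m]}$ on $F_i^m$ and $E_i^m$, shifted by $q_i^{\binom m2}$. They are direct summands, they are killed by all crossings, and their classes are the divided powers.

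The complex $\Theta_i1_\lambda$ has the term $q_i^sF_i^{(\lambda_i+s)}E_i^{(s)}1_\lambda$ in degree $-s$. Its differential is the composite
$$F_i^{(m)}E_i^{(s)}\hookrightarrow F_i^{(m-1)}F_iE_iE_i^{(s-1)}\xrightarrow{\ \epsilon\ }F_i^{(m-1)}E_i^{(s-1)}. \tag{2.4}$$
Up to a scalar, this is the only 2-morphism of its degree, so $\Theta_i$ agrees with the complex in the references below. By Lemma 2.1.1, its class is $T_i$.

The next theorem is proved in [CR, R] for even $i$, and in [BK, §§12, 15] and [ELV] for odd $i$.

**Theorem 2.4.1.** *(a) $\Theta_i$ is an equivalence on the bounded homotopy category of every integrable Karoubian 2-representation.*

*(b) If $\eta$ is a simple module with $E_i\eta=0$, then $\Theta_iF_i^{(k)}\eta$ has cohomology only in degree $-k$.*

Apply (a) to $\mathfrak U_\Omega$ acting on itself. It shows that $\Theta_i$ is invertible in $K^b(\mathfrak U_\Omega)$, with inverse the adjoint complex.

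## 3. Rickard complexes and convolution

### 3.1. An auxiliary vertex

Fix a dominant weight $\mu$ such that every $\mu_k$ is positive, and $\mu_k$ is even for odd $k$. Add to $I$ an even vertex $r$, with
$$d_r=2,\qquad a_{kr}=-\mu_k,\qquad a_{rk}=-d_k\mu_k/2,\qquad Q_{kr}(u,v)=u^{\mu_k}+v^{d_k\mu_k/2}.$$
The enlarged datum satisfies the assumptions of §2.1. Call its superalgebras $\tilde R$, and let $\varpi_r$ be the new fundamental weight.

For $\beta$ supported on $I$, the dot on the unique $r$-strand is a central element $\zeta$ of $\tilde R(\alpha_r+\beta)$. Let $\mathcal B^\Lambda$ be the category of finite-dimensional modules over the algebras $\tilde R^{\Lambda+\varpi_r}(\alpha_r+\beta)$ that are killed by $\zeta$. It is stable under $E_k,F_k$ for $k\in I$, so $\mathfrak U$ acts on it.

When $\Lambda=0$, all words of a module begin with $r$, and the condition $\zeta=0$ is automatic. The group $[\mathcal B^0]$ is the part of $V(\varpi_r)$ of $r$-degree one, which is the $\mathfrak g$-module $V(\mu)$. For $\nu\in W\mu$, let $L'(\nu)$ be the simple module of $\mathcal B^0$ of weight $\nu$. These modules have the properties listed for $L(\nu)$. The module $L'(\mu)$ is one-dimensional and is supported on the word $(r)$.

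**Lemma 3.1.1.** *Convolution maps $\mathcal A^\Lambda\times\mathcal B^0$ to $\mathcal B^\Lambda$. It induces an injective homomorphism of $\mathfrak g$-modules*
$$\phi:V(\Lambda)\otimes V(\mu)\to[\mathcal B^\Lambda].$$

*Proof.* If a word of $M\circ N$ begins with a letter of $I$, that letter comes from $M$. So the cyclotomic relations follow from the Mackey theorem. The same theorem shows that $\phi$ commutes with $E_l$ for $l\in I$.

Put $\delta=F_k\phi-\phi(F_k\otimes1+1\otimes F_k)$. We show by induction on height that $\delta=0$. The commutation relations give $E_l\delta=\delta(E_l\otimes1+1\otimes E_l)$ for $l\in I$, and this vanishes by induction.

Next, for simple $N$, the module $E_r(M\circ N)$ is $M$ if $N=L'(\mu)$ and is zero otherwise. Since $E_r$ commutes with $F_k$, we get $E_r\delta=0$. So every value of $\delta$ has zero character, and $\delta=0$.

Finally, suppose the words of $M$ have length $h$. Then the words of $M\circ N$ have at most $h$ letters before $r$, and the part with exactly $h$ is $M\boxtimes N$. Considering the largest $h$ in a linear relation proves injectivity. ∎

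### 3.2. An exact complex

**Lemma 3.2.1.** *Let $J\subset I$. Let $N$ be a module with $\operatorname{End}(N)=\Bbbk$ and $F_kN=0$ for all $k\in J$. For words $\mathbf a,\mathbf b$ in $J$, the space $\operatorname{Hom}(E_{\mathbf a}N,E_{\mathbf b}N)$ is spanned by products of dots and crossings.*

*Proof.* We claim that every map $XN\to YN$, for 1-morphisms $X,Y$ built from $J$, comes from a 2-morphism. By (U1) we may take $X=1$ and $Y=E_{\mathbf c}F_{\mathbf d}$ of the same weight. Then $YN=0$ unless $\mathbf d$ is empty, in which case $Y=1$. This proves the claim. Now apply (U2), noting that $\operatorname{End}(1_\lambda)$ acts on $N$ by scalars. ∎

For the rest of this section we fix $i\in I$ and omit it from $E_i$ and $F_i$.

**Lemma 3.2.2.** *Let $N$ have $i$-weight $-b$, with $FN=0$ and $\operatorname{End}(N)=\Bbbk$. For $0\le t<b$, the complex*
$$C_t:\quad 0\to F^{(b-t)}E^{(b)}N\to\cdots\to FE^{(t+1)}N\to E^{(t)}N\to0,$$
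*with the differentials (2.4), is exact.*

*Proof.* Each term is a summand of a sum of shifts of $E^tN$. So it suffices to show that $\operatorname{Hom}(C_t,E^tN)$ is exact, since $C_t$ is then contractible.

Put $s=t+m$ and $Y_m=\operatorname{Hom}(F^{(m)}E^{(s)}N,E^tN)$. By adjunction, $\operatorname{Hom}(F^mE^sN,E^tN)=\operatorname{End}(E^sN)$. This space has dimension $s!\,b!/(b-s)!$, by the commutation relations. Hence
$$\dim Y_m=\frac{b!}{(b-t)!}\binom{b-t}{m}. \tag{3.1}$$

Number the strands of $E^sN$ starting from $N$. By Lemma 3.2.1, $H_s$ surjects onto $\operatorname{End}(E^sN)$. Taking $s=1$ shows that $x_1^b=0$. Restriction to the summand $F^{(m)}E^{(s)}N$ therefore gives a surjection $H_s\to Y_m$. It kills the ideal generated by $x_1^b$, all $H_s\tau_l$, and $\tau_lH_s$ for $l>t$.

So $Y_m$ is spanned by monomials $x^\alpha$ in the dots. Modulo $\sum H_s\tau_l$, relation (2.3) gives
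$$\tau_{l-1}\cdots\tau_1x_1^b\equiv\pm x_l^{b-l+1}+\cdots,$$
where the other terms involve only $x_1,\dots,x_l$ and have lower degree in $x_l$. Thus monomials with $\alpha_l\le b-l$ for all $l$ suffice. For $u\le v$, it also gives
$$\tau_l\,x_l^ux_{l+1}^{v+1}\equiv\sum_{u\le u'\le v}\pm\, x_l^{u'}x_{l+1}^{u+v-u'}. \tag{3.2}$$
For $l>t$, this rewrites a monomial with $\alpha_l\le\alpha_{l+1}$ in terms of lexicographically larger ones, without raising the largest exponent. Hence $Y_m$ is spanned by the $x^\alpha$ with
$$\alpha_l\le b-l\quad(l\le t),\qquad b-t>\alpha_{t+1}>\dots>\alpha_s\ge0.$$
By (3.1), these monomials form a basis.

Under adjunction, the differential $Y_m\to Y_{m+1}$ is induced by $f\mapsto E(f)$. So it sends $x^\alpha$ to $\pm x^{(\alpha,0)}$. If $m\ge1$ and $\alpha_s=0$, the result is zero, by (3.2) with $u=v=0$. Otherwise it is a basis vector. The differential thus matches the subsets of $\{0,\dots,b-t-1\}$ that omit $0$ with those that contain it. Since $b-t\ge1$, the complex is exact. ∎

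### 3.3. The Rickard complex of a convolution product

**Proposition 3.3.1.** *Let $M\in\mathcal A^\Lambda$ have $i$-weight $a$, with $EM=0$. Let $N\in\mathcal B^0$ have $i$-weight $-b$, with $FN=0$ and $\operatorname{End}(N)=\Bbbk$. Then, in $D^b(\mathcal B^\Lambda)$,*
$$\Theta_i(M\circ N)\approx\big(F^{(a)}M\circ E^{(b)}N\big)[b].$$

*Proof.* Since $EM=0$, the Mackey theorem gives $E^{(s)}(M\circ N)=M\circ E^{(s)}N$. So the term in degree $-s$ is
$$X^s=F^{(m)}(M\circ E^{(s)}N),\qquad m=a-b+s.$$
It is the largest quotient of $M\circ E^{(s)}N\circ \mathrm{Pol}_m$ that lies in $\mathcal B^\Lambda$. It is generated by the vectors $\tau_{[m]}\otimes(u\boxtimes y)$ with $u\in M$ and $y\in E^{(s)}N$, where $\tau_{[m]}$ acts on the last $m$ strands. The differential $d$ sends such a vector to the same expression in $X^{s-1}$, with $y$ now regarded as an element of $E^{(s-1)}N$.

*Step 1: a filtration.* Let $\beta$ be the weight of the words of $M$. Let $e_k$ be the sum of the idempotents of the words that have an initial segment of weight $\beta+k\alpha_i$. Let $X^s_k\subset X^s$ be the submodule generated by $e_kX^s$. These submodules form a subcomplex $X_k$.

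Apply the Mackey theorem to $e_k(M\circ E^{(s)}N\circ \mathrm{Pol}_m)$. The initial segment taken from $E^{(s)}N$ must be empty, because all its words begin with $r$. The final segment taken from $M$ is then a power of $i$, so it is empty too. There is therefore just one layer:
$$e_k(M\circ E^{(s)}N\circ \mathrm{Pol}_m)\approx(M\circ \mathrm{Pol}_k)\boxtimes(E^{(s)}N\circ \mathrm{Pol}_{m-k}). \tag{3.3}$$
In $X^s$, its generators become
$$g^s_k(u,y)=D^s_k\,\tau_{[m]}\otimes(u\boxtimes y),$$
where $D^s_k$ moves the first $k$ of the last $m$ strands to the left across all strands of $E^{(s)}N$. The vector $g^s_{k+1}(u,y)$ lies in $e_kX^s$. Hence
$$X^s=X^s_0\supset X^s_1\supset\dots\supset X^s_{m+1}=0.$$

*Step 2: the layers.* Consider the image of (3.3) in $X^s_k/X^s_{k+1}$. The first tensor factor satisfies the cyclotomic relations for $\Lambda$. In the second factor, $\zeta$ acts by zero. A word of that factor which does not begin with $r$ begins with $i$, so it contributes only to $e_{k+1}X^s$. Thus the map factors through $F^{(k)}M\boxtimes F^{(m-k)}E^{(s)}N$. Frobenius reciprocity gives a surjection, up to shift,
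$$\psi^s_k:\ F^{(k)}M\circ F^{(m-k)}E^{(s)}N\longrightarrow X^s_k/X^s_{k+1}.$$
By Lemma 3.1.1, the dimensions of the sources add up to $\dim X^s$. So every $\psi^s_k$ is an isomorphism.

*Step 3: the differential.* Let $k<m$, and write $\tau_{[m]}=\pm c''c'\tau_{[m-1]}$. Here $\tau_{[m-1]}$ acts on the last $m-1$ strands. The factor $c'$ carries the first of the $m$ strands to the right across $k$ others, and $c''$ carries it across the remaining $m-k-1$.

Using only the commutation of distant crossings, we have $D^s_kc''=\pm c''D^s_k$ and $D^s_kc'=\pm D^{s-1}_k$. Therefore
$$d\,g^s_k(u,y)=\pm c''g^{s-1}_k(u,y).$$
The differential $d'$ of the second factor satisfies the same formula:
$$d'(\tau_{[m-k]}\otimes y)=\pm c''(\tau_{[m-k-1]}\otimes y).$$
So $\psi^{s-1}_k$ carries $F^{(k)}M\circ\operatorname{im}d'$ onto the image of $d$ in $X^{s-1}_k/X^{s-1}_{k+1}$.

Put $t=k-a+b$, so that $m-k=s-t$. We have shown that $X_k/X_{k+1}$ and $F^{(k)}M\circ C_t$ have terms of the same dimensions and differentials of the same ranks.

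*Step 4: conclusion.* The layer $X_k/X_{k+1}$ vanishes if $k>a$, because $F^{(k)}M=0$. It vanishes if $t<0$, because $FN=0$. It is exact if $0\le t<b$, by Lemma 3.2.2. The only remaining layer has $k=a$ and $t=b$. It consists of the single module $F^{(a)}M\circ E^{(b)}N$ in degree $-b$. ∎

## 4. Braid group relations

In §§4.1–4.2 the datum is of finite type, with longest element $w_0$. Then $\mathcal B^\Lambda$ has finitely many weights. So $\mathfrak U_\Omega$ acts on it for large $\Omega$, and $K^b(\mathfrak U_\Omega)$ acts on $D^b(\mathcal B^\Lambda)$.

### 4.1. The test module

Define
$$S=L(\Lambda)\circ L'(w_0\mu),\qquad G=L(w_0\Lambda)\circ L'(\mu).$$

**Lemma 4.1.1.** *For every reduced expression $w_0=s_{i_\ell}\cdots s_{i_1}$, we have*
$$\Theta_{i_\ell}\cdots\Theta_{i_1}S\approx G[c],\qquad c=\sum_{\alpha>0}\langle\alpha^\vee,\mu\rangle.$$

*Proof.* Put $w=s_{i_{k-1}}\cdots s_{i_1}$ and $i=i_k$, so that $\alpha=w^{-1}\alpha_i$ is positive. Then $(w\Lambda)_i\ge0$, and $(ww_0\mu)_i=-b$ with $b=\langle\alpha^\vee,-w_0\mu\rangle\ge0$. Proposition 3.3.1 gives
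$$\Theta_i\big(L(w\Lambda)\circ L'(ww_0\mu)\big)\approx\big(L(s_iw\Lambda)\circ L'(s_iww_0\mu)\big)[b].$$
As $k$ varies, $\alpha$ runs once through the positive roots. Since $-w_0$ permutes them, the numbers $b$ add up to $c$. ∎

### 4.2. Detecting 1-morphisms

Let $\nu=w_0\Lambda+\mu$ be the weight of $G$.

**Lemma 4.2.1.** *The module $XG$ is projective in $\mathcal B^\Lambda$ for every 1-morphism $X$. The functor $X\mapsto XG$ is full.*

*Proof.* For $M\in\mathcal A^\Lambda$ and $Y\in\mathcal B^\Lambda$, Frobenius reciprocity gives
$$\operatorname{Hom}(M\circ L'(\mu),Y)=\operatorname{Hom}(M,e(*,r)Y).$$
So $G$ is projective. Then $XG$ is projective too, because $X$ has an exact right adjoint. Taking $Y=M'\circ L'(\mu)$ shows that the functor $M\mapsto M\circ L'(\mu)$ is fully faithful.

By (U1), fullness reduces first to maps $G\to F_{\mathbf a}E_{\mathbf b}G$, and then by adjunction to maps $E_{\mathbf a}G\to E_{\mathbf b}G$. The Mackey theorem gives
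$$E_{\mathbf a}G=E_{\mathbf a}L(w_0\Lambda)\circ L'(\mu),$$
compatibly with dots and crossings. So every such map is induced by a map $E_{\mathbf a}L(w_0\Lambda)\to E_{\mathbf b}L(w_0\Lambda)$. By Lemma 3.2.1, it is a combination of dots and crossings. ∎

**Lemma 4.2.2.** *Fix a weight $\nu$ and a nonzero 1-morphism $X$ with source $\nu$. If $\Lambda$ and $\mu$ are sufficiently dominant and $w_0\Lambda+\mu=\nu$, then $XG\ne0$.*

*Proof.* Specialize $q=\pi=1$. By the Krull–Schmidt property, the class of $X$ is still nonzero. By (U3), it is the image of a nonzero element $u$ of the modified enveloping algebra of $\mathfrak g$. For sufficiently dominant $\Lambda$ and $\mu$ we have $u(v_{w_0\Lambda}\otimes v_\mu)\neq0$, by the classical form of [Lu, §23.3]. By Lemma 3.1.1, $[XG]=\phi(u(v_{w_0\Lambda}\otimes v_\mu))$ is nonzero. ∎

### 4.3. Proof of the braid relations

We return to an arbitrary datum. Call an integrable Karoubian 2-representation *bounded* if, whenever $m_{ij}<\infty$, it has only finitely many weights in each coset of $\mathbb Z\alpha_i+\mathbb Z\alpha_j$. This includes $\mathcal A^\Lambda$ and every integrable 2-representation whose weights are bounded above.

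**Theorem 4.3.1.** *Let $i\ne j$ and $m=m_{ij}<\infty$. On every bounded 2-representation, and for every weight $\lambda$, there is a homotopy equivalence of complexes of superfunctors*
$$\underbrace{\Theta_i\Theta_j\cdots}_{m}\,1_\lambda\simeq\Pi^{\,p(i)p(j)\lambda_i\lambda_j}\,\underbrace{\Theta_j\Theta_i\cdots}_{m}\,1_\lambda .$$

*Proof.* Restrict to the vertices $i,j$, so that the datum is of finite type. It suffices to prove the relation in $K^b(\mathfrak U_\Omega)$ for every finite $\Omega$. We may enlarge $\Omega$ so that it contains the weights of some $V(\Lambda')$ that has $\lambda$ as a weight. Write $\Theta_{\mathbf i}$ and $\Theta_{\mathbf j}$ for the two products, and put $\nu=w_0\lambda$.

Only finitely many monomials $F_{\mathbf a}E_{\mathbf b}1_\nu$ are nonzero in $\mathfrak U_\Omega$. By (U1), only finitely many indecomposable 1-morphisms with source $\nu$ survive in $\mathfrak U_\Omega$, up to shift. Use Lemma 4.2.2 to choose $\Lambda$ and $\mu$, with $w_0\Lambda+\mu=\nu$, such that none of them kills $G$. We can take all $\mu_k$ even and positive. Then choose a finite $\Omega'\supset\Omega$ that contains the weights of $\mathcal B^\Lambda$.

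Let $\Phi$ be a minimal complex representing $\Theta_{\mathbf i}\Theta_{\mathbf j}^{-1}1_\nu$ in $K^b(\mathfrak U_{\Omega'})$. Minimal means that the components of the differential between indecomposable summands are non-isomorphisms. By Lemma 4.1.1, $\Phi G\approx G$ in $D^b(\mathcal B^\Lambda)$. Both sides are bounded complexes of projectives, so this is a homotopy equivalence.

The functor $X\mapsto XG$ is full, by Lemma 4.2.1. It therefore sends each indecomposable to an indecomposable or to zero. It also reflects isomorphisms between the indecomposables that it does not kill. Hence $\Phi G$ is again minimal, and so it is isomorphic as a complex to a shift of $G$.

It follows that exactly one indecomposable summand of the terms of $\Phi$ acts nontrivially on $G$. This summand lies in degree zero and is a shift of $1_\nu$. By our choice of $\Lambda$ and $\mu$, all other summands vanish in $\mathfrak U_\Omega$. Thus
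$$\Theta_{\mathbf i}1_\lambda\simeq q^{e}\,\Pi^{f}\,\Theta_{\mathbf j}1_\lambda\quad\text{in }K^b(\mathfrak U_\Omega)$$
for some $e\in\mathbb Z$ and $f\in\mathbb Z/2$.

Finally, let both sides act on the Grothendieck group of projectives in $\mathcal A^{\Lambda'}_\lambda$. This is a nonzero free module, and the $T_k$ are invertible. Comparison with (2.2) gives $e=0$ and $f=p(i)p(j)\lambda_i\lambda_j$. ∎

For odd $i$, the parity of $\lambda_i$ is constant on each coset of the root lattice. The spin braid group of such a coset [CH, §2.2] has generators $t_i$ and a central involution $\varsigma$. Its relations are those of (2.2), with $\varsigma$ in place of $\pi$.

**Corollary 4.3.2.** *Let $\mathcal V$ be a bounded 2-representation with weights in one coset of the root lattice. Then $t_i\mapsto\Theta_i$ and $\varsigma\mapsto\Pi$ define an action of the spin braid group on $K^b(\mathcal V)$. On the Grothendieck group it induces the operators of [CH].*

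In particular, for $w\in W$, the product $\Theta_w$ along a reduced expression is well defined up to isomorphism and parity shift.

## 5. Wall-crossing

### 5.1. The central charge

Fix a dominant weight $\Lambda$, and write $\mathcal A_\lambda=\mathcal A^\Lambda_\lambda$. For $M\in\mathcal A_\lambda$, define a rational function on the real Cartan subalgebra $\mathfrak h$ by
$$Z(M)=\sum_{\mathbf i=(i_1,\dots,i_h)}\ \frac{\dim e(\mathbf i)M}{\prod_{l=1}^h(\alpha_{i_l}+\alpha_{i_{l+1}}+\dots+\alpha_{i_h})}.$$
It is additive, so it extends to bounded complexes.

Let $C$ be the open dominant chamber, and let $M\ne0$. Then $Z(M)$ is regular and positive on $C$. The term of a word has a pole along $\alpha_i=0$ whose order is the number of letters $i$ at the end of the word. Its leading coefficient is positive on the open face of $C$ in that wall, so these poles cannot cancel. Hence
$$\text{the pole order of }Z(M)\text{ along }\alpha_i=0\text{ is }\ \varepsilon_i(M)=\max\{k:E_i^kM\neq0\}. \tag{5.1}$$

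**Proposition 5.1.1.** *For $X\in D^b(\mathcal A_\lambda)$, we have*
$$Z(\Theta_iX)(s_i\xi)=(-\alpha_i(\xi))^{-\lambda_i}\,Z(X)(\xi).$$

*Proof.* We work in $V(\Lambda)\otimes\mathbb R$, with Chevalley generators $e_k,f_k$. Take $\xi$ generic, so that it separates the elements of $\Lambda+\sum_k\mathbb Z\alpha_k$. Put $e=\sum_k e_k$ and
$$n_\xi=\sum_{\mathbf i}\frac{e_{i_1}\cdots e_{i_h}}{\prod_l(\alpha_{i_l}+\dots+\alpha_{i_h})(\xi)},$$
where the sum is over all words. This operator is unitriangular and satisfies $(\xi-e)n_\xi=n_\xi\,\xi$. If $v^*$ is the coefficient of the highest weight vector, then $Z(X)(\xi)=v^*(n_\xi[X])$.

Let $t=\alpha_i(\xi)$ and $y=\exp(-tf_i)$. Expanding the adjoint action gives $y(\xi-e)y^{-1}=s_i\xi-e$. So the operator
$$g=n_{s_i\xi}^{-1}\,y\,n_\xi$$
intertwines $\xi$ with $s_i\xi$. It therefore maps the weight space of $\lambda$ to that of $s_i\lambda$.

Each of the three factors of $g$ changes weights by elements of $\mathbb Z\alpha_i+\sum_{k\ne i}\mathbb Z_{\ge 0}\alpha_k$. So only the terms involving $i$ alone contribute to $g$, and
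$$g=\exp(e_i/t)\exp(-tf_i)\exp(e_i/t).$$
In $SL_2$ this is the matrix $\left(\begin{smallmatrix}0&1/t\\-t&0\end{smallmatrix}\right)$. By (2.1) at $q=\pi=1$, it acts on the weight space of $\lambda$ as $(-t)^{\lambda_i}T_i$.

Now apply $v^*$ to the identity $y\,n_\xi[X]=n_{s_i\xi}\,g[X]$, and use $v^*y=v^*$. ∎

Iterating along a reduced expression gives
$$Z(\Theta_wX)(w\xi)=c_w(\xi)\,Z(X)(\xi),\qquad c_w=\prod_{\alpha>0,\ w\alpha<0}(-\alpha)^{-\langle\alpha^\vee,\lambda\rangle}. \tag{5.2}$$

### 5.2. The t-structures

Fix $\lambda$ and put $\mathcal D=D^b(\mathcal A_\lambda)$. To the chamber $w^{-1}C$ we attach the heart
$$\mathcal H_w=\Theta_w^{-1}(\mathcal A_{w\lambda})\subset\mathcal D.$$
By Theorem 4.3.1, it depends only on the chamber.

**Theorem 5.2.1.** *(a) For every nonzero $X\in\mathcal H_w$, the function $Z(X)$ is regular and positive on $w^{-1}C$.*

*(b) Suppose $s_iw>w$, so that the chambers of $w$ and $s_iw$ meet along the hyperplane of $\alpha=w^{-1}\alpha_i$. Let $\mathcal D_k\subset\mathcal D$ consist of the complexes all of whose $\mathcal H_w$-cohomology objects have central charge with a pole of order at most $k$ along $\alpha=0$. Then using $\mathcal H_{s_iw}$ gives the same subcategory $\mathcal D_k$. The hearts induced on $\mathcal D_k/\mathcal D_{k-1}$ satisfy*
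$$\mathcal H_{s_iw}=\mathcal H_w[-k].$$

*Proof.* (a) On $w^{-1}C$, every root that occurs in $c_w$ is negative. So $c_w$ is positive there, and the claim follows from (5.2).

(b) The root $\alpha$ does not occur in $c_w$. Applying $\Theta_w$, we may therefore assume $w=1$. Put $n=\lambda_i$.

Let $\mathcal A^{\le a}$ be the Serre subcategory of modules $M$, of any weight $\nu$, with $\nu_i+2\varepsilon_i(M)\le a$. A module lies in it exactly when its class lies in the sum of the $\mathfrak{sl}_2$-isotypic components of highest weight at most $a$. So $\mathcal A^{\le a}$ is stable under $E_i$ and $F_i$. Hence $\Theta_i^{\pm1}$ preserve the complexes with cohomology in $\mathcal A^{\le a}$.

Put $a=n+2k$. By (5.1), an object of $\mathcal H_1$ has pole order at most $k$ exactly when it lies in $\mathcal A^{\le a}$. For $X\in\mathcal H_{s_i}$, Proposition 5.1.1 shows that the pole order is $\varepsilon_i(\Theta_iX)-n$. This is at most $k$ exactly when $\Theta_iX\in\mathcal A^{\le a}$. So the two descriptions of $\mathcal D_k$ agree.

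Call a module *negligible* if it lies in $\mathcal A^{\le a-2}$. Let $L\in\mathcal A_\lambda$ be simple with $\varepsilon_i(L)=k$, and let $\eta$ be a simple submodule of $E_i^kL$. Then $E_i\eta=0$, and a shift of $L$ is a quotient of $F_i^{(k)}\eta$. Moreover, every composition factor of $F_i^{(k)}\eta$ is negligible or is a shift of $L$ [KKO1, §6].

Let $j$ be the largest degree in which $\Theta_iL$ has non-negligible cohomology. By the long exact sequences, $\Theta_iF_i^{(k)}\eta$ also has non-negligible cohomology in degree $j$. Theorem 2.4.1(b) gives $j=-k$. On the other hand, $\Theta_iL$ has no terms below degree $-k$, because $E_i^{k+1}L=0$.

Thus, modulo negligible modules, $\Theta_i[-k]$ maps the standard heart into the standard heart. An equivalence that maps one bounded heart into another maps it onto the other. This gives $\mathcal H_{s_i}=\mathcal H_1[-k]$ on the quotient. ∎

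**Remark 5.2.2.** The denominators of $Z$ are bounded above by $\Lambda-\lambda$. So $Z$ has a pole along the hyperplane of a positive real root $\alpha$ only if $\alpha\le\Lambda-\lambda$. By (b), crossing any other wall leaves the heart unchanged. The hearts are therefore governed by a finite hyperplane arrangement, even when $W$ is infinite.

### 5.3. Spin blocks of symmetric groups

Let $\Bbbk$ have characteristic $2l+1$. Take the datum of type $A_{2l}^{(2)}$ whose only odd vertex is the short vertex $0$. By [KKT], the spin blocks of the symmetric groups are Morita superequivalent to the algebras $R^{\Lambda_0}(\beta)$, up to tensoring with a Clifford superalgebra. The derived equivalences constructed between them in [BK, ELV] are the $\Theta_i$. Since there is only one odd vertex, no parity shift appears in Theorem 4.3.1.

**Corollary 5.3.1.** *These equivalences generate an action of the braid group of type $A_{2l}^{(2)}$ on $\bigoplus_\beta D^b(R^{\Lambda_0}(\beta)\text{-mod})$. The equivalence attached to $w\in W$ does not depend on the reduced expression. The t-structures that they induce on a fixed block satisfy the conclusions of Theorem 5.2.1.*
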